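\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\innerpr}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\proj}[1]{\left|#1\right\rangle\!\left\langle #1\right|}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\linspan}{\operatorname{span}}
\newcommand{\SLt}{\mathrm{SL}(3,\C)}

\title{A short proof of the structure theorem\\ for bound entangled states of rank four in $3\times3$ systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

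\section*{Foreword}

Bennett et al.\ \cite{Bennett99} observed that the projection onto the orthogonal complement of an Unextendible Product Basis (UPB) is an entangled state with positive partial transpose (PPT). For two qutrits this state has rank four. On numerical grounds, Leinaas, Myrheim and Sollid \cite{LMS} conjectured that every entangled PPT state of rank four of two qutrits is a local transform of such a projection. The conjecture was proved independently by Skowronek \cite{S2011} and by Chen and {\DJ}okovi\'c \cite{CD2011}, and it is the main theorem of the thesis \cite{Thesis}. Our aim is to give a much shorter proof.

Both earlier proofs attach projective invariants to five product vectors in the kernel of the state, and then show that these invariants fall into one of the twelve patterns produced by UPBs. In \cite{S2011,Thesis} this is done by a computer check of the signs of nineteen polynomials. In \cite{CD2011} the product vectors are computed from the roots of a cubic, and their invariants are compared with a table.

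The proof below uses only \emph{four} product vectors of the kernel. Four vectors in general position have no projective invariants, so there is nothing to compare. They force the state to be a real combination of six fixed product projections. After a change of bases, these are the five tiles and the ``stopper'' of the Tiles construction \cite{Bennett99}, and a diagonal rescaling, found from the intermediate value theorem, produces the UPB. We quote two classical results: the separability of PPT states in $2\times3$ systems, and Bezout's theorem. Everything else is proved here. In particular, we need neither the classification of UPBs nor the separability of PPT states of rank three.

Several ingredients are due to other authors. Lemma \ref{lemorth} and the idea of subtracting a product projection in Lemma \ref{lemdim} go back to \cite{HLVC}. Counting product vectors by transversality is the method of \cite{S2011}. The statement of Proposition \ref{propsix} is in \cite{CD2011}, and most of it also in \cite{S2011}. The matrix in Proposition \ref{prophex} was found by Hansen, Hauge, Myrheim and Sollid \cite{HHMS}, and its expression through six product projections is in Hansen and Myrheim \cite[Section 4]{HM}. These two papers are the closest to our approach. Ha and Kye \cite{HK} derived a related description from the results of \cite{S2011,CD2011}, and combinations with one negative weight also occur in Blekherman's work on sums of squares \cite{Ble}. What appears to be new is the direct passage from the six projections to a UPB in Section \ref{sectiles}, together with the short argument for general position in Section \ref{seckernel}.

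\section{Unextendible Product Bases and local equivalence}

A \emph{state} is a nonzero positive semidefinite operator on $\C^3\otimes\C^3$, with no condition on the trace. Product vectors are nonzero and are counted up to a scalar factor. A state is \emph{separable} if it is a sum of operators $\proj{\phi\otimes\psi}$, and \emph{entangled} otherwise. Inner products are linear in the second argument, and $e_1,e_2,e_3$ is the canonical basis of $\C^3$. The partial transpose is determined by
\begin{equation}\label{eqPT}
\innerpr{x\otimes y}{\rho^{T_2}(x'\otimes y')}=\innerpr{x\otimes\bar y'}{\rho\,(x'\otimes\bar y)}.
\end{equation}
An operator $\rho$ is \emph{PPT} if $\rho\geqslant0$ and $\rho^{T_2}\geqslant0$. Since $\rho^{T_1}$ is the full transpose of $\rho^{T_2}$, this notion is symmetric in the two subsystems. A PPT state $\rho$ is \emph{extreme} if, whenever $\rho=\sigma+\sigma'$ with $\sigma,\sigma'$ PPT, the operator $\sigma$ is a multiple of $\rho$. Equivalently, $\rho/\operatorname{Tr}\rho$ is an extreme point of the set of normalized PPT states.

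\begin{definition}
An \textbf{orthonormal UPB} is an orthonormal set of product vectors whose orthogonal complement is nonzero and contains no product vector.
\end{definition}

\begin{definition}
The states \textbf{locally equivalent} to $\rho$ are $c\,(A\otimes B)^*\rho\,(A\otimes B)$, where $c>0$ and $A,B\in\SLt$.
\end{definition}

Because of the factor $c$, we may equally allow all invertible $A$ and $B$. For arbitrary matrices $A,B$ one has
\[
\bigl((A\otimes B)^*\rho\,(A\otimes B)\bigr)^{T_2}=(A\otimes\bar B)^*\rho^{T_2}(A\otimes\bar B).
\]
Thus even singular local transformations preserve the PPT property. Invertible ones also preserve entanglement, extremality, and the ranks of $\rho$ and $\rho^{T_2}$.

The two quoted results are the following.

\begin{fact}[\cite{Wor,HHH96}]\label{fact23}
PPT states on $\C^2\otimes\C^3$ are separable. Hence a PPT state on $\C^3\otimes\C^3$ that annihilates $\phi\otimes\C^3$ for some $\phi\neq0$ is separable.
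\end{fact}

\begin{fact}[Bezout]\label{factbezout}
Let $K\subset\C^3\otimes\C^3$ be a five-dimensional subspace such that
\[
K+\phi\otimes\C^3+\C^3\otimes\psi=\C^3\otimes\C^3
\]
for every product vector $\phi\otimes\psi\in K$. Then $K$ contains exactly six product vectors.
\end{fact}

This is Bezout's theorem for a transverse intersection \cite[Theorem 18.3]{Harris}. Indeed, the Segre variety of product vectors in $\mathbb{P}^8$ is smooth of dimension four and degree six \cite[Example 18.15]{Harris}, and its tangent space at $\phi\otimes\psi$ corresponds to $\phi\otimes\C^3+\C^3\otimes\psi$.

\section{Outline of the proof}

Let $\rho$ be an entangled PPT state of rank four. There are three steps.
\begin{enumerate}
\item The kernel of $\rho$ contains six product vectors in general position (Section \ref{seckernel}).
\item When four of them are put in standard form, $\rho$ becomes the weighted Laplacian of a hexagon whose edges are product vectors (Section \ref{sechex}).
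\item Some edge has a negative weight. It becomes the stopper, and the other five edges become tiles, which can be normalized simultaneously (Section \ref{sectiles}).
\end{enumerate}
The theorem, including extremality, is deduced in Section \ref{secmain}.

\section{Product vectors in the kernel are in general position}\label{seckernel}

\begin{lemma}\label{lemorth}
If $\rho$ is PPT and $\phi\otimes\psi\in\Ker\rho$, then $\phi\otimes\bar\psi\in\Ker\rho^{T_2}$ and
\[
\innerpr{x\otimes\psi}{\rho\,(\phi\otimes y)}=0\qquad\text{for all }x,y\in\C^3.
\]
\end{lemma}
\begin{proof}
By \eqref{eqPT}, the expectation of $\rho^{T_2}$ in $\phi\otimes\bar\psi$ is zero. Since $\rho^{T_2}\geqslant0$, we get $\rho^{T_2}(\phi\otimes\bar\psi)=0$. Take the inner product with $x\otimes\bar y$ and use \eqref{eqPT} again.
\end{proof}

In the rest of this section, $\rho$ is an entangled PPT state of rank four. Write $\rho=M^*M$ with $M:\C^3\otimes\C^3\to\C^4$ surjective, so that $\Ker M=\Ker\rho$. Put
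\[
E_\phi=M(\phi\otimes\C^3),\qquad F_\psi=M(\C^3\otimes\psi).
\]
We shall use two observations.
\begin{enumerate}
\item[(a)] If $\phi\otimes\psi\in\Ker\rho$, then $E_\phi\perp F_\psi$. This restates Lemma \ref{lemorth}.
\item[(b)] If a nonzero $z\in\C^4$ is orthogonal to $E_\phi$ and $E_{\phi'}$, with $\phi,\phi'$ linearly independent, then $M^*z$ is a product vector. Indeed, $M^*z$ is nonzero and lies in $\linspan\{\phi,\phi'\}^\perp\otimes\C^3$, where the first factor is a line. The same holds with $F$ in place of $E$.
\end{enumerate}

\begin{lemma}\label{lemdim}
For all nonzero $\phi$ and $\psi$, we have $\dim E_\phi\geqslant2$ and $\dim F_\psi\geqslant2$.
\end{lemma}
\begin{proof}
By symmetry it suffices to consider $E_\phi$, which is nonzero by Fact \ref{fact23}. Suppose that it is spanned by one unit vector $z$, and let $P=\proj{z}$. There are independent $\psi,\psi'$ with $\phi\otimes\psi,\,\phi\otimes\psi'\in\Ker\rho$. By (a), $z$ is orthogonal to $F_\psi$ and $F_{\psi'}$. By (b), $M^*z=f\otimes g$ for some $f,g$, which means that
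\[
PM(x\otimes y)=\innerpr{f}{x}\innerpr{g}{y}z .
\]
For $x=\phi$ the left side equals $M(\phi\otimes y)$, which is not identically zero. So we may scale $f$ and $g$ to have $\innerpr{f}{\phi}=1$ and $M(\phi\otimes y)=\innerpr{g}{y}z$. Define $Qx=x-\innerpr{f}{x}\phi$. Then $M(Q\otimes\One)=(\One-P)M$, and hence
\[
\rho=M^*PM+M^*(\One-P)M=\proj{f\otimes g}+(Q\otimes\One)^*\rho\,(Q\otimes\One).
\]
The last term is PPT, and it annihilates $\phi\otimes\C^3$ because $Q\phi=0$. By Fact \ref{fact23} it is zero or separable. Thus $\rho$ is separable, a contradiction.
\end{proof}

\begin{proposition}\label{propsix}
The kernel of $\rho$ contains exactly six product vectors $\phi_i\otimes\psi_i$. Any three of the $\phi_i$ are linearly independent, and so are any three of the $\psi_i$.
\end{proposition}
\begin{proof}
Let $\phi\otimes\psi\in\Ker\rho$. By (a) and Lemma \ref{lemdim}, the spaces $E_\phi$ and $F_\psi$ are two-dimensional and $E_\phi\oplus F_\psi=\C^4$. So $M$ maps $\phi\otimes\C^3+\C^3\otimes\psi$ onto $\C^4$. This is the hypothesis of Fact \ref{factbezout} for $K=\Ker M$, and we obtain six product vectors. By Lemma \ref{lemdim}, two distinct product vectors in the kernel cannot share a factor. Hence no two $\phi_i$ are proportional, no two $\psi_i$ are proportional, and $M(\phi_j\otimes\psi_i)\neq0$ for $i\neq j$.

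Suppose that three of the $\phi_i$, say $\phi_1,\phi_2,\phi_3$, lie in a two-dimensional subspace $V$. Let $i\neq j$ range over $\{1,2,3\}$. As $\phi_i,\phi_j$ is a basis of $V$, the space $L_i=M(V\otimes\psi_i)$ is the line spanned by $M(\phi_j\otimes\psi_i)$. Therefore
\[
L_i\subset F_{\psi_i},\qquad L_i\subset E_{\phi_j},\qquad\text{and, by (a),}\qquad L_i\perp F_{\psi_j}.
\]
In particular the three lines are mutually orthogonal. Choose an orthonormal basis $z_1,\dots,z_4$ of $\C^4$ with $z_i\in L_i$ for $i\leqslant3$. Each of $z_1,z_2,z_3$ is orthogonal to two of the spaces $F_{\psi_j}$, while $z_4$ is orthogonal to $E_{\phi_1}=L_2\oplus L_3$ and to $E_{\phi_2}=L_1\oplus L_3$. By (b), all four vectors $M^*z_k$ are product vectors. Then $\rho=\sum_k\proj{M^*z_k}$ is separable, a contradiction. The claim about the $\psi_i$ follows by symmetry.
\end{proof}

\section{The form of a PPT state with four product vectors in its kernel}\label{sechex}

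Write $e_{ij}=e_i\otimes e_j$, $u=e_1+e_2+e_3$, and
\[
d_1=e_2-e_3,\qquad d_2=e_3-e_1,\qquad d_3=e_1-e_2 .
\]
Arrange the pairs $ij$ with $i\neq j$ around a hexagon, in the order $12,\,13,\,23,\,21,\,31,\,32$. Two pairs are adjacent exactly when they agree in the first or in the second index. The difference along each edge is a product vector:
\begin{align*}
h_1&=e_{12}-e_{13}=e_1\otimes d_1, & h_2&=e_{32}-e_{12}=d_2\otimes e_2, & h_3&=e_{21}-e_{31}=d_1\otimes e_1,\\
h_4&=e_{23}-e_{21}=e_2\otimes d_2, & h_5&=e_{31}-e_{32}=e_3\otimes d_3, & h_6&=e_{13}-e_{23}=d_3\otimes e_3 .
\end{align*}
These are the coherently oriented edges of a cycle. Hence, up to a factor, the only linear relation among them is
\begin{equation}\label{eqrel}
h_1+h_2+\dots+h_6=0 .
\end{equation}

\begin{proposition}\label{prophex}
Every PPT operator $\sigma$ that annihilates $e_{11}$, $e_{22}$, $e_{33}$ and $u\otimes u$ has the form
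\begin{equation}\label{eqhex}
\sigma=\sum_{k=1}^6\lambda_k\proj{h_k},\qquad\lambda_k\in\mathbb{R}.
\end{equation}
\end{proposition}
\begin{proof}
The entry $\sigma_{ij,kl}=\innerpr{e_{ij}}{\sigma e_{kl}}$ vanishes if $i=j$ or $k=l$. It also vanishes if $j=k$, by Lemma \ref{lemorth} applied to $e_{jj}$, and if $i=l$, by hermiticity. So for $\{i,j,m\}=\{1,2,3\}$, the row $ij$ can be nonzero only in the column $ij$ and in the two adjacent columns $im$ and $mj$.

By Lemma \ref{lemorth}, $\sigma^{T_2}$ satisfies the same hypotheses as $\sigma$. In row $ij$, the equations $\sigma(u\otimes u)=0$ and $\sigma^{T_2}(u\otimes u)=0$ therefore read
\[
\sigma_{ij,ij}+\sigma_{ij,im}+\sigma_{ij,mj}=0,\qquad
\sigma_{ij,ij}+\sigma_{im,ij}+\sigma_{ij,mj}=0 .
\]
Subtracting them shows that $\sigma_{ij,im}$ is real, and then so is $\sigma_{ij,mj}$. Let $-\lambda_k$ be the entry of $\sigma$ on the edge $h_k$. The two sides of \eqref{eqhex} agree off the diagonal and both have zero row sums, so they are equal.
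\end{proof}

\section{From the hexagon to an orthonormal product set}\label{sectiles}

Following \cite{Bennett99}, we cut the $3\times3$ array of the vectors $e_{ij}$ into four dominoes and a central cell. Let $t_k$ be the sum of the $e_{ij}$ in the $k$-th tile:
\[
\begin{array}{|c|c|c|}\hline 1&1&2\\\hline 4&5&2\\\hline 4&3&3\\\hline\end{array}
\qquad
\begin{aligned}
t_1&=e_1\otimes(e_1+e_2), & t_2&=(e_1+e_2)\otimes e_3, & t_5&=e_2\otimes e_2,\\
t_3&=e_3\otimes(e_2+e_3), & t_4&=(e_2+e_3)\otimes e_1. &&
\end{aligned}
\]
Their sum $s=t_1+\dots+t_5=u\otimes u$ is the \emph{stopper}.

\begin{proposition}\label{proptiles}
Let $\rho$ be an entangled state of rank four of the form \eqref{eqhex}. Then all $\lambda_k$ are nonzero, and $\rho$ is locally equivalent to $\One-\sum_{i=1}^5\proj{v_i\otimes w_i}$ for some orthonormal product vectors $v_i\otimes w_i$.
\end{proposition}
\begin{proof}
Since $\rho$ is entangled, some $\lambda_k$ is negative. The cyclic shift $e_i\mapsto e_{i+1}$ on both subsystems and the exchange of the subsystems together permute the $h_k$ transitively, and neither affects the assertion. So we may assume that $\lambda_6<0$.

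Let $X$ be the matrix with columns $-e_1,\,e_3,\,d_1$, and let $Y$ be the matrix with columns $d_2,\,d_3,\,e_2$. Both are invertible, and
\[
X(e_1+e_2)=d_2,\quad X(e_2+e_3)=e_2,\quad Y(e_1+e_2)=-d_1,\quad Y(e_2+e_3)=e_1 .
\]
Hence $(X\otimes Y)t_k=h_k$ for $k\leqslant5$, and $(X\otimes Y)s=-h_6$ by \eqref{eqrel}. Thus $\rho$ is locally equivalent to
\begin{equation}\label{eqtau}
\tau=\sum_{k=1}^5\lambda_k\proj{t_k}-|\lambda_6|\proj{s}.
\end{equation}
For $k\leqslant5$ we have $0\leqslant\innerpr{t_k}{\tau t_k}=(\lambda_k-|\lambda_6|)\|t_k\|^4$, so $\lambda_k>0$. After multiplying $\tau$ by a positive number, we may assume that $\lambda_5=1$.

For positive $r_1,\dots,r_4$, put
\[
D=\diag\left(\sqrt{r_1},1,\sqrt{r_3}\right)\otimes\diag\left(\sqrt{r_4},1,\sqrt{r_2}\right).
\]
The vectors $\xi_k=\sqrt{\lambda_k}\,Dt_k$, $k\leqslant5$, are supported on different tiles, so they are mutually orthogonal. We have $\|\xi_5\|=1$, and the other four are unit vectors exactly when
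\begin{equation}\label{eqcycle}
\lambda_1r_1(1+r_4)=\lambda_2r_2(1+r_1)=\lambda_3r_3(1+r_2)=\lambda_4r_4(1+r_3)=1 .
\end{equation}
To solve this system, let $g_k(r)=1/(\lambda_k(1+r))$. The composition $g_4\circ g_3\circ g_2\circ g_1$ maps $[0,1/\lambda_4]$ continuously into $(0,1/\lambda_4]$. By the intermediate value theorem it has a fixed point $r_4>0$. Then $r_1=g_1(r_4)$, $r_2=g_2(r_1)$ and $r_3=g_3(r_2)$ complete a positive solution of \eqref{eqcycle}.

With this choice, and with the product vector $\eta_5=\sqrt{|\lambda_6|}\,Ds$, we get
\[
D\tau D=\Pi-\proj{\eta_5},\qquad\text{where }\Pi=\sum_{k=1}^5\proj{\xi_k}
\]
is a projection of rank five whose range contains $\eta_5$. Since $D\tau D$ has rank four, $\|\eta_5\|=1$. For $k\leqslant4$, let $\eta_k$ be a unit vector supported on the $k$-th domino and orthogonal to $\xi_k$. It is a product vector, because a domino lies in a single row or column. The vectors $\xi_1,\dots,\xi_5,\eta_1,\dots,\eta_4$ form an orthonormal basis of $\C^3\otimes\C^3$. Consequently $\eta_1,\dots,\eta_5$ are orthonormal, and $D\tau D=\One-\sum_{k=1}^5\proj{\eta_k}$.
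\end{proof}

\section{The main result}\label{secmain}

We can now prove the theorem of \cite{S2011,CD2011,Thesis}. The positive factor $c$, which \cite{Thesis} suppresses by convention, is written out.

\begin{theorem}\label{maintheorem}
A PPT state $\rho$ of rank four on $\C^3\otimes\C^3$ is either separable or of the form
\begin{equation}\label{eqmain}
\rho=c\,(A\otimes B)^*\Bigl(\One-\sum_{i=1}^5\proj{v_i\otimes w_i}\Bigr)(A\otimes B),
\end{equation}
where $c>0$, $A,B\in\SLt$, and $\{v_i\otimes w_i\}_{i=1}^5$ is an orthonormal UPB. Every state of the form \eqref{eqmain} is an entangled PPT state of rank four, it is extreme among PPT states, and its partial transpose has rank four.
\end{theorem}
\begin{proof}
\emph{The form \eqref{eqmain}.} Let $\rho$ be entangled, and take four of the vectors $\phi_i\otimes\psi_i$ from Proposition \ref{propsix}. We have $\phi_4=\sum_{i\leqslant3}\alpha_i\phi_i$ with all $\alpha_i\neq0$. The invertible map $e_i\mapsto\alpha_i\phi_i$ sends $u$ to $\phi_4$, and there is a similar map for the $\psi_i$. Passing to a locally equivalent state, we may therefore assume that $\rho$ annihilates $e_{11}$, $e_{22}$, $e_{33}$ and $u\otimes u$. By Propositions \ref{prophex} and \ref{proptiles}, $\rho$ is locally equivalent to
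\[
\pi=\One-\sum_{i=1}^5\proj{v_i\otimes w_i}
\]
with orthonormal $v_i\otimes w_i$. If a product vector $x\otimes y$ were orthogonal to all five of them, then $x$ would be orthogonal to three of the $v_i$, or $y$ to three of the $w_i$. This is impossible by Proposition \ref{propsix} applied to $\pi$. So the five vectors form a UPB.

\emph{Entanglement and ranks.} Conversely, let $\pi$ be built from any orthonormal UPB of five elements. It is a projection of rank four with no product vector in its range, so it is entangled. The vectors $v_i\otimes\bar w_i$ are orthonormal as well, so $\pi^{T_2}=\One-\sum_i\proj{v_i\otimes\bar w_i}$ is also a projection of rank four. Being entangled, being PPT and both ranks are preserved by local equivalence.

\emph{Extremality.} Let $\rho$ be an entangled PPT state of rank four. As above, we may assume that it annihilates $e_{11}$, $e_{22}$, $e_{33}$ and $u\otimes u$. Then $\rho=\sum_k\lambda_k\proj{h_k}$, with all $\lambda_k\neq0$ by Proposition \ref{proptiles}. Suppose that $\rho=\sigma+\sigma'$ with $\sigma,\sigma'$ PPT. Then $\Ker\rho\subset\Ker\sigma$, so Proposition \ref{prophex} gives $\sigma=\sum_k\mu_k\proj{h_k}$.

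The orthogonal complement of the $h_k$ has dimension four, while $\dim\Ker\rho=5$. Hence some $\omega\in\Ker\rho$ is not orthogonal to all the $h_k$. Since \eqref{eqrel} is the only relation among the $h_k$, the equations $\rho\omega=0$ and $\sigma\omega=0$ say that
\[
\lambda_k\innerpr{h_k}{\omega}=\beta,\qquad\mu_k\innerpr{h_k}{\omega}=\gamma\qquad(k=1,\dots,6)
\]
for some constants $\beta,\gamma$. By the choice of $\omega$, we have $\beta\neq0$. Thus $\mu_k=(\gamma/\beta)\lambda_k$ for all $k$, and $\sigma$ is a multiple of $\rho$.
\end{proof}

\begin{remark}
In the proof of Proposition \ref{proptiles}, the equality $\|\eta_5\|=1$ means that the numbers $\theta_k=|\lambda_6|/\lambda_k$, $k\leqslant5$, sum to one. Exchanging the subsystems and then interchanging $e_1$ and $e_3$ in the second one only permutes the $t_k$. So by \eqref{eqtau}, every entangled PPT state of rank four of two qutrits is locally equivalent to
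\[
\sum_{k=1}^5\frac{1}{\theta_k}\proj{t_k}-\proj{s},\qquad\theta_k>0,\quad\sum_{k=1}^5\theta_k=1 .
\]
The Tiles state of \cite{Bennett99} corresponds to $\theta=\frac19(2,2,2,2,1)$.
\end{remark}

\section*{Conclusion}

Up to local equivalence, an entangled PPT state of rank four of two qutrits is the Tiles state with reweighted tiles. The four free weights account for the four real parameters observed in \cite{LMS}. The UPB exists because the four diagonal scalings in \eqref{eqcycle} can absorb any choice of positive weights.

\end{document}
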